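\documentclass[aps,pre,twocolumn,twoside,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Perfect Cheshire Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{twin} Ibnouhsein and Grinbaum separated the positions of two photons from one of their polarization correlations. This separation, like its later extensions to more particles and more properties, holds to first order in the coupling to the probes. We show that $N$ particles and $m$ of their collective properties can be sent along $m+1$ different arms \emph{exactly}, for a probe of any one of them at any strength, if and only if the dimension of each property divides $N$. Two photons can thus do what one photon cannot. The optimal post-selection probability is $1/(2m+1)^2$, whatever $N$. When everything is probed in the same run, the separation survives up to a sharp threshold in the strength of the particle counters, with an error whose optimal exponential decay in $N$ we determine.
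\end{abstract}

\maketitle

\section{Introduction}

A property that has left its owner should be found away from it however hard one looks. Lewis Carroll's Alice could stare at the smile, but the quantum Cheshire cat of Aharonov {\em et al.} \cite{cat} tolerates only a glance: it is a statement about weak values \cite{aav}. Ibnouhsein and Grinbaum extended it to a photon pair \cite{twin}. Guryanova {\em et al.} detached all polarization components of one photon \cite{complete}, Pan any number of properties of one particle \cite{pan}, and Zhou {\em et al.} one polarization component from each of $N$ entangled photons \cite{zhou}; see also \cite{das,danner}.

All these separations are first-order effects. The square of the polarization observable in an arm is a path projector, so at second order a polarization probe responds where the particle is \cite{stuckey}; strong couplings are analyzed in \cite{dilorenzo}. The $N$-electron cat of \cite{cat} is visible in a single run, but with resolution $\sqrt N$ and probability $4^{-N}$. The projective version of Yu and Oh \cite{yu} assigns certain but inconsistent values to path, spin and their correlation, and infers the separation from these.

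Here we remove the restriction to weak coupling. In section \ref{pair}, a photon pair loses its polarization at every measurement strength. In section \ref{many}, we find exactly when this is possible for $N$ particles with $m$ properties, and with what probability. In section \ref{joint}, we determine how well the separation can survive simultaneous measurements of finite strength. Proofs are given in the Appendix.

\section{A perfect smile with no cats}
\label{pair}

Consider two photons and two arms $L$ and $R$. The photons differ by a label that the probes do not resolve, \emph{e.g.} their frequency. Let $\Pi_a^{(k)}$ project photon $k$ on arm $a$. The photon number and the Stokes operators of that arm are:
\begin{equation}
n_a=\sum_k\Pi_a^{(k)},\qquad \vec S^{\,a}=\sum_k\Pi_a^{(k)}\vec\sigma^{(k)},
\end{equation}
with $\sigma_z=|H\rangle\langle H|-|V\rangle\langle V|$.

Let $|\Psi^-\rangle=(|HV\rangle-|VH\rangle)/\sqrt2$, and let $|\chi\rangle$ be any polarization state orthogonal to it. We pre-select $|\alpha\rangle$ and post-select $|\beta\rangle$:
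\begin{align}
|\alpha\rangle&=\tfrac{1}{\sqrt3}\left[|LL\rangle|\Psi^-\rangle+|RR\rangle\left(|\chi\rangle+|\Psi^-\rangle\right)\right],\\
|\beta\rangle&=\tfrac{1}{\sqrt3}\left[|LL\rangle|\Psi^-\rangle+|RR\rangle\left(|\chi\rangle-|\Psi^-\rangle\right)\right].
\end{align}
Their overlap is $1/3$. Write $\langle X\rangle_w=\langle\beta|X|\alpha\rangle/\langle\beta|\alpha\rangle$. For any function $f$ of the photon numbers the two $|RR\rangle$ terms cancel:
\begin{equation}
\label{twinpos}
\langle f(n_L,n_R)\rangle_w=f(2,0).
\end{equation}
All Stokes operators annihilate $|LL\rangle|\Psi^-\rangle$ and $|RR\rangle|\Psi^-\rangle$. For any polynomial $F$ in these six non-commuting operators it is therefore the two singlet terms that cancel:
\begin{equation}
\label{twinpol}
\langle F(\vec S^{L},\vec S^{R})\rangle_w=\langle\chi|F(0,\vec\sigma^{(1)}+\vec\sigma^{(2)})|\chi\rangle .
\end{equation}

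Equations \eqref{twinpos} and \eqref{twinpol} cover all powers, all finite rotations (\emph{i.e.} modular values \cite{modular}) and all spectral projectors. In a projective measurement, the probability of an outcome with projector $P$ followed by a successful post-selection is $|\langle\beta|P|\alpha\rangle|^2=|\langle P\rangle_w|^2/9$ \cite{abl}. Take $|\chi\rangle=|HH\rangle$. Non-demolition counters then find both photons on the left \emph{with certainty}. Polarimeters used instead find $(\vec S^L)^2=0$ and $S_z^R=2$, again \emph{with certainty}.

The amplitudes $1,1,-1$ are those of the three-box paradox \cite{boxes}, which Matzkin and Pan related to a weakly measured smile \cite{matzkin}. The new ingredient is the singlet. It is as visible as any other pair to a counter, and as invisible as the vacuum to every function of the Stokes operators.

A single photon has no such state, and no other construction can replace it. Indeed,
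\begin{equation}
e^{i\pi S_z^R}=e^{i\pi n_R}.
\end{equation}
The left side would have weak value $-1$ if the polarization of one photon were in arm $R$, and the right side $+1$ if the photon were not.

\section{Many perfect smiles}
\label{many}

Consider $N$ labelled particles, each with $m\ge1$ internal properties of dimensions $d_1,\dots,d_m\geq2$, and arms $a=0,\dots,m$. The internal space is $\mathcal K=\bigotimes_j\mathcal K_j$ with $\mathcal K_j=(\mathbb C^{d_j})^{\otimes N}$. For a traceless Hermitian operator $t$ on property $j$, the analogue of a Stokes operator is:
\begin{equation}
T_a(t)=\sum_{k=1}^N\Pi_a^{(k)}t^{(k)}.
\end{equation}
Let $\mathcal S_j$ be the algebra of all polynomials in these operators, for all arms $a$ and all such $t$. For $X\in\mathcal S_j$, let $\tau_j(X)$ be the operator on $\mathcal K$ by which $X$ acts when all the particles really are in arm $j$.

We ask for more than in section \ref{pair}: the apparatus must accept an unknown internal state and return it at the exit. A \emph{scheme} consists of an isometry $E$ from $\mathcal K$ to the particles and an ancilla (the pre-selection), and a contraction $D$ back to $\mathcal K$ (the Kraus operator of a successful post-selection), such that $DE=cI$ with $c\neq0$. Its success probability is $p=|c|^2$. The probes never touch the ancilla. We call the scheme \emph{perfect} if, for all $f$ and $j$,
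\begin{align}
D\,f(n_0,\dots,n_m)\,E&=c\,f(N,0,\dots,0)\,I,\label{perfpos}\\
D\,X\,E&=c\,\tau_j(X)\quad\text{for }X\in\mathcal S_j.\label{perfprop}
\end{align}
For an input $|\chi\rangle$, ordinary pre- and post-selected states are recovered as $|\alpha\rangle=E|\chi\rangle$ and $|\beta\rangle=D^\dagger|\chi\rangle$.

To see what these conditions mean, couple any pointers to the operators $T_a(t)$ of property $j$, in any arms, in any order and with any strength. The resulting unitary has the form $U=\sum_iX_i\otimes B_i$ with $X_i\in\mathcal S_j$, so that
\begin{equation}
DUE=c\sum_i\tau_j(X_i)\otimes B_i .
\end{equation}
The sum is the unitary that would act if the particles simply went through arm $j$. The pointers and the output end in exactly the corresponding state, and the success probability depends neither on the input nor on the probe. In the same sense every position probe sees all the particles in arm 0. For photons, an opaque screen in arm 1 changes nothing, whereas a polarization rotator put in its place rotates the output by its full angle.

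\begin{theorem}
\label{thm1}
A perfect scheme exists if and only if every $d_j$ divides $N$. In that case the largest success probability is
\begin{equation}
p=\frac{1}{(2m+1)^2}.
\end{equation}
The divisibility condition and the bound on $p$ apply even to a single pair $|\alpha\rangle,|\beta\rangle$ that is only required to have the weak values prescribed by \eqref{perfpos} and \eqref{perfprop} for the product input $|1\dots1\rangle$.
\end{theorem}

Thus the polarization of any even number of photons can be perfectly detached with probability $1/9$, and that of an odd number cannot. A pair with two qubit properties can be split over three arms with probability $1/25$. By comparison, the weak $N$-particle cats of \cite{cat} and \cite{zhou} have post-selection probabilities $4^{-N}$ and $1/(2N+2)$. To first order the effects of different probes add, so a perfect scheme also displays all $m+1$ separations to simultaneous weak measurements.

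\bigskip

It is essential that the probes be collective. If the operators $\Pi_a^{(k)}\sigma_z^{(k)}$ of the individual photons were allowed, their squares would add up to $n_a$, and \eqref{perfpos} would contradict \eqref{perfprop}. Individually addressed observables, such as those of \cite{twin}, can nevertheless all be detached at first order. Using depolarized particles as in \cite{complete} in place of singlets gives, for every $N$ and with the same $p$ (see Appendix):
\begin{equation}
\label{weak}
\begin{aligned}
D\,\Pi_{\mathbf a}\,E&=c\,\delta_{\mathbf a,(0,\dots,0)}\,I,\\
D\,\Pi_{\mathbf a}Y\,E&=c\,\delta_{\mathbf a,(j,\dots,j)}\,Y.
\end{aligned}
\end{equation}
Here $\Pi_{\mathbf a}=\prod_k\Pi_{a_k}^{(k)}$ and $Y$ is any traceless operator on $\mathcal K_j$. For two photons this moves all fifteen non-trivial Pauli products, while in \cite{twin} $\sigma_z\otimes\sigma_x$ moves and $\sigma_z\otimes\sigma_z$ stays with the photons.

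\section{Smiles and cats in the same run}
\label{joint}

So far strong probes of different kinds were used in different runs. We now switch them all on together, and use additional particles to protect the separation.

Let $\ell$ be the least common multiple of $d_1,\dots,d_m$, so that $\ell=2$ for photons. Take $N=K\ell$ particles, with $K\ge m$. In this section the input space $\mathcal K$ is the internal space of $\ell$ of them. The others enter in singlets and contribute nothing to the collective properties.

Let $\mathcal S$ be the algebra generated by all the $\mathcal S_j$. Let $\tau$ be its representation on $\mathcal K$ in which each property is in its own arm:
\begin{equation}
\tau(T_a(t))=\delta_{aj}\sum_{k=1}^{\ell}t^{(k)}\quad\text{for $t$ on property $j$}.
\end{equation}
A \emph{joint probe of strength $g$} is a unitary
\begin{equation}
\label{jointprobe}
U=\exp\Big(-i\sum_an_a\otimes Q_a\Big)\,V,\quad \|Q_j-Q_0\|\le g .
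\end{equation}
The $Q_a$ are commuting observables of the counters, as in a von Neumann measurement. The factor $V=\sum_iX_i\otimes B_i$, with $X_i\in\mathcal S$, is any unitary coupling the properties to other pointers. Its strength is \emph{not} restricted. The error of a scheme is its largest deviation from complete separation:
\begin{equation}
\label{error}
\varepsilon=\sup_U\big\|c^{-1}DUE-e^{-iNQ_0}\,\tau(V)\big\| .
\end{equation}
If $\varepsilon<1$, the normalized post-selected state of the output and all the pointers has squared overlap at least $1-\varepsilon^2$ with the ideal one.

\begin{theorem}
\label{thm2}
If $g\geq\pi/\ell$, every scheme has $\varepsilon\geq1$. If $0<g<\pi/\ell$, put $s=\sin(\ell g/2)$. The infimum $\varepsilon_K$ of the error over all schemes with $K\ell$ particles then satisfies
\begin{equation}
\label{rate}
s^K\le\varepsilon_K\le C\,K^{m-1}s^K,
\end{equation}
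where $C$ depends only on $m$ and $s$. For $m=1$ and odd $K$ one can take $C=4$. The schemes giving the upper bound are exact, at any strength, when only the counters or only the property probes are on.
\end{theorem}

The threshold is far from the weak regime. For photons, put a counter in arm 1 whose pointer has a flat momentum amplitude on $[-g,g]$, and let $Q_1$ be that momentum. The pointer states for $n$ photons and for none have overlap $\sin(ng)/(ng)$. For every even $n>0$ its modulus is at most $\sin(2g)/(2g)$, which vanishes at the threshold $g=\pi/2$. Just below threshold, the counter therefore tells an empty arm from one containing any number of pairs almost without error, in a single shot.

Now add a projective polarimeter to the same arm and take $|\chi\rangle=|HH\rangle$. With conditional probability at least $1-16\sin^{2K}\!g$, for odd $K$, the polarimeter reads $S_z=2$ and, \emph{in the same run}, the counter is found in its initial state. The lower bound in \eqref{rate} shows that no finite number of photons gives exact separation for all joint probes.

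The counter is kept at rest by a superposition of its displaced states, the mechanism of \cite{aapv} now known as superoscillation. This has a price, which we can determine for one property.

\begin{theorem}
\label{thm3}
Let $m=1$, $0<g<\pi/\ell$ and $\nu=\ell g/(\pi-\ell g)$. The supremum of the success probability over all $N$ and all schemes with error at most $\varepsilon$ is
\begin{equation}
p=\varepsilon^{\,2\nu+o(1)}\qquad(\varepsilon\to0).
\end{equation}
\end{theorem}

For photons and $g=\pi/4$ the exponent is 2. It diverges at the threshold.

\section{Conclusions}

Weak coupling is not needed to separate particles from their collective properties. Probed one kind at a time, they can be separated exactly under a divisibility condition, at a cost that does not grow with the number of particles. Probed together, they can be separated with exponential accuracy if and only if the strength of the counters is below $\pi/\ell$.

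These are statements about post-selected pointers and outputs. They follow from interference \cite{correa}, and they do not rely on reading weak values as attributes of single particles, which has been criticized \cite{barandes}. The pair of section \ref{pair} needs no ancilla and is the natural candidate for an experiment. The optimal exponent in Theorem \ref{thm3} for $m>1$ remains open.

\section*{Appendix}

\subsection*{Superposing branches}

We use the standard way of forming a linear combination of evolutions by post-selection \cite{aapv,lcu}. A \emph{branch} is an isometry $J_b$ from $\mathcal K$ to the particles and a memory $\mathcal M_b$. The ancilla is $\bigoplus_b\mathcal M_b$, so $J_b^\dagger XJ_{b'}=0$ for $b\neq b'$ and any operator $X$ on the particles. Given non-zero complex weights with $\sum_bw_b=1$, put $W=\sum_b|w_b|$ and
\begin{equation*}
E=\sum_b\sqrt{\frac{|w_b|}{W}}\,J_b,\qquad D=\sum_b\frac{w_b}{\sqrt{|w_b|W}}\,J_b^\dagger .
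\end{equation*}
Then $E$ and $D^\dagger$ are isometries, $c=1/W$, and
\begin{equation}
\label{lcu}
c^{-1}DXE=\sum_bw_b\,J_b^\dagger XJ_b .
\end{equation}

Our branches divide the particles into groups whose size is a multiple of every $d_j$, and put each group in one arm. The factor $\mathcal K_j$ of the input is either stored in the memory or written in property $j$ of one group. In the second case we say that it is \emph{shown} in the arm of that group. All remaining properties of all groups are put in singlets, \emph{i.e.} products of totally antisymmetric states of $d_j$ particles.

The operator $\sum_kt^{(k)}$ multiplies such an antisymmetric state by $\operatorname{Tr}t=0$. Hence, for $t$ on property $j$,
\begin{equation}
\label{inter}
T_a(t)J_b=\begin{cases}J_b\sum_kt^{(k)}&\text{if $j$ is shown in arm $a$},\\0&\text{otherwise}.\end{cases}
\end{equation}
Also $n_aJ_b$ is $J_b$ times the number of particles placed in arm $a$. By iteration, $J_b^\dagger XJ_b$ is obtained from any polynomial $X$ in the $T_a(t)$ and $n_a$ by making these substitutions.

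\subsection*{Proof of Theorem \ref{thm1}}

\emph{Construction.} Suppose every $d_j$ divides $N$. Use one group of $N$ particles and $2m+1$ branches:
\begin{center}
\begin{tabular}{c|c|c|c}
branch & arm & shown & weight\\\hline
$0$ & $0$ & nothing & $+1$\\
$(j,+)$ & $j$ & property $j$ & $+1$\\
$(j,-)$ & $j$ & nothing & $-1$
\end{tabular}
\end{center}
For a function of the $n_a$, the branches $(j,\pm)$ cancel in \eqref{lcu}, and branch 0 gives \eqref{perfpos}. For $X\in\mathcal S_j$, every branch other than $(j,+)$ sends all generators of $\mathcal S_j$ to zero. These branches give the same multiple of the identity, and their weights add up to 0. Branch $(j,+)$ gives \eqref{perfprop}. Finally $W=2m+1$.

To obtain \eqref{weak} for arbitrary $N$, replace each singlet by one half of a state maximally entangled with the memory. The cancellation for $\Pi_{\mathbf a}$ is unchanged. The operator $J_b^\dagger\Pi_{\mathbf a}YJ_b$ is proportional to $\operatorname{Tr}Y=0$ unless $b=(j,+)$, in which case it equals $\delta_{\mathbf a,(j,\dots,j)}Y$.

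\emph{Divisibility.} Let $|\alpha\rangle,|\beta\rangle$ have norm at most 1, overlap $c\ne0$, and the weak values prescribed for the input $|1\dots1\rangle$. Take $u_j=d_j|1\rangle\langle1|-I$ on property $j$. It is traceless, and its eigenvalues are congruent to $-1$ modulo $d_j$. Therefore
\begin{equation}
\label{centre}
e^{2\pi i\,n_a/d_j}=e^{-2\pi i\,T_a(u_j)/d_j}\in\mathcal S_j .
\end{equation}
For $a=j$ this operator has weak value 1 by \eqref{perfpos} and $e^{2\pi iN/d_j}$ by \eqref{perfprop}. Hence $d_j$ divides $N$.

\emph{Optimality.} For mutually orthogonal projectors $P_i$, the Cauchy--Schwarz inequality gives:
\begin{equation}
\label{cs}
|c|\sum_i|\langle P_i\rangle_w|\le\sum_i\|P_i\beta\|\,\|P_i\alpha\|\le1 .
\end{equation}
Let $\Lambda_a$ project on $n_a=N$, and let $\Theta_j\in\mathcal S_j$ project on $T_j(u_j)=N(d_j-1)$. This eigenvalue requires all particles to be in arm $j$, so $\Theta_j\le\Lambda_j$. By \eqref{perfpos} and \eqref{perfprop},
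\begin{equation*}
\langle\Lambda_0\rangle_w=1,\quad\langle\Theta_j\rangle_w=1,\quad\langle\Lambda_j-\Theta_j\rangle_w=-1 .
\end{equation*}
These $2m+1$ projectors are orthogonal, so \eqref{cs} gives $|c|\le1/(2m+1)$. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm2}}

Throughout, $\Gamma=\{e^{i\vartheta}:|\vartheta|\le\ell g\}$. We first take $g<\pi/\ell$ and prove the upper bound.

\emph{From polynomials to schemes.} Use $K$ groups of $\ell$ particles. A branch $(\mathbf r,\mathbf x)$ puts $r_j$ groups in arm $j\geq1$ and the rest in arm 0. It shows property $j$ in arm $j$ if $x_j=1$ and stores it if $x_j=0$. It exists provided $\sum_jr_j\le K$, and $r_j\ge1$ whenever $x_j=1$. By \eqref{inter} it induces a representation $\tau_{\mathbf x}$ of $\mathcal S$ that does not depend on $\mathbf r$. In particular $\tau=\tau_{\mathbf 1}$, with $\mathbf 1=(1,\dots,1)$, is well defined for $K\ge m$.

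Let $f_{\mathbf x}(z_1,\dots,z_m)$, $\mathbf x\in\{0,1\}^m$, be polynomials of total degree at most $K$. Assume that $z_j$ divides $f_{\mathbf x}$ whenever $x_j=1$, and that $\sum_{\mathbf x}f_{\mathbf x}=1$. Give branch $(\mathbf r,\mathbf x)$ the coefficient of $\prod_jz_j^{r_j}$ in $f_{\mathbf x}$ as its weight, omitting zero weights. The operators $Z_j=e^{-i\ell(Q_j-Q_0)}$ are commuting unitaries with spectra in $\Gamma$. Since $\sum_an_a=N$, equation \eqref{lcu} gives:
\begin{equation}
\label{gen}
c^{-1}DUE=e^{-iNQ_0}\sum_{\mathbf x}f_{\mathbf x}(Z_1,\dots,Z_m)\,\tau_{\mathbf x}(V).
\end{equation}
Each $\tau_{\mathbf x}(V)$ is unitary, hence
\begin{equation}
\label{polybound}
\varepsilon\le\sum_{\mathbf x}\,\max_{\Gamma^m}|f_{\mathbf x}-\delta_{\mathbf x,\mathbf 1}| .
\end{equation}
For $V=I$, equation \eqref{gen} is the ideal evolution for all $Q_a$. The same is true for $Q_a=0$ and all $V$ if $f_{\mathbf x}(1,\dots,1)=\delta_{\mathbf x,\mathbf 1}$.

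\emph{One variable.} Put $\kappa=\cos(\ell g/2)$. For odd $M$ define:
\begin{equation*}
q_M(z)=\operatorname{Tr}\,G(z)^M,\qquad G(z)=\begin{pmatrix}1&-\kappa z\\ \kappa&-z\end{pmatrix}.
\end{equation*}
This is a Chebyshev polynomial transplanted to the arc, familiar as the partition function of an Ising ring \cite{leeyang}. It has degree at most $M$, and $q_M(0)=1$.

We have $\operatorname{Tr}G=1-z$ and $\det G=-s^2z$. For $z=e^{i\vartheta}$, the eigenvalues $\mu$ of $ie^{-i\vartheta/2}G$ thus solve
\begin{equation*}
\mu^2-2\mu\sin(\vartheta/2)+s^2=0 .
\end{equation*}
On $\Gamma$ we have $|\sin(\vartheta/2)|\le s$, so both roots have modulus $s$ and $|q_M|\le2s^M$. The eigenvalues of $G(1)$ are $\pm s$, so $q_M(1)=0$.

Complete the sequence by $q_0=1$ and $q_M=q_{M-1}$ for even $M\geq2$. Then $|q_M|\le2s^{M-1}$ on $\Gamma$ for all $M\geq0$.

\emph{Several variables.} We truncate a product of telescoping series, as in Smolyak's construction \cite{smolyak}. For $M\geq0$ let $A_M^0=q_M$ and $A_M^1=1-q_M$. Put $A_{-1}^x=0$ and $\Delta_M^x=A_M^x-A_{M-1}^x$. Define:
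\begin{equation}
\label{sparse}
f_{\mathbf x}=\sum_{\substack{M_1,\dots,M_m\ge0\\M_1+\dots+M_m\le K}}\ \prod_{j=1}^m\Delta_{M_j}^{x_j}(z_j).
\end{equation}
The total degree is at most $K$. The divisibility condition holds because $\Delta_M^1(0)=0$. The normalization holds because $\Delta_M^0+\Delta_M^1=\delta_{M,0}$.

On $\Gamma$ we have $|\Delta_M^x|\le4s^{M-2}$ and $\sum_{M\ge0}\Delta_M^x=\delta_{x,1}$. Without the constraint on $\sum_jM_j$, the sum \eqref{sparse} would therefore converge absolutely to $\delta_{\mathbf x,\mathbf 1}$ on $\Gamma^m$. Bounding the omitted terms in \eqref{polybound}, we get:
\begin{equation*}
\varepsilon\le\Big(\frac{8}{s^2}\Big)^m\sum_{k>K}\binom{k+m-1}{m-1}s^k\le C\,K^{m-1}s^K .
\end{equation*}
The last step uses $\binom{k+m-1}{m-1}\le[K(k-K+2)]^{m-1}$.

Since $\Delta_M^x(1)=0$ for $M\ge2$ and $K\ge m$, all omitted terms vanish at $(1,\dots,1)$. This proves exactness when the counters are off. For $m=1$ the sum telescopes to $f_0=q_K$ and $f_1=1-q_K$, so $\varepsilon\le4s^K$ for odd $K$.

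\emph{Lower bounds.} Take any $g>0$, any scheme, and the input $|1\dots1\rangle$. Let $P$ project on the subspace where $T_1(u_1)=\ell(d_1-1)$ and $e^{2\pi in_1/d_j}=1$ for all $j$. These conditions involve commuting operators, and $P\in\mathcal S$ by \eqref{centre}. On the range of $P$, the number $n_1$ is a \emph{non-zero} multiple of $\ell$.

Under $\tau$, the operator $T_1(u_1)$ has eigenvalue $\ell(d_1-1)$ on the input, and each $e^{-2\pi iT_1(u_j)/d_j}$ becomes the identity. Thus $\tau(P)$ fixes the input. Let $P_r$ be the product of $P$ with the projector on $n_1=r\ell$, and put
\begin{equation}
\label{q}
q(z)=1-\sum_{r=1}^K\langle P_r\rangle_w\,z^r .
\end{equation}
In \eqref{jointprobe} let $Q_1$ be a number $\theta\in[-g,g]$ and let the other $Q_a$ vanish. Averaging over the two unitaries $V=I$ and $V=2P-I$, we obtain from \eqref{error}:
\begin{equation*}
|q(e^{-i\ell\theta})|=|\langle e^{-i\theta n_1}P\rangle_w-1|\le\varepsilon .
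\end{equation*}
So $|q|\le\varepsilon$ on $\Gamma$, while $q(0)=1$.

If $g\ge\pi/\ell$, then $\Gamma$ is the whole circle and the maximum principle gives $\varepsilon\ge1$. Otherwise we use two classical facts \cite{ransford}. A monic polynomial of degree $K$ has maximum modulus at least $(\operatorname{cap}\Gamma)^K$ on a compact set $\Gamma$, where cap is the logarithmic capacity. An arc of the unit circle with central angle $\phi$ has capacity $\sin(\phi/4)$, which here equals $s$. The polynomial $z^Kq(1/z)$ is monic of degree $K$ and has the same maximum modulus on $\Gamma$ as $q$. Hence $\varepsilon\ge s^K$. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm3}}

The arc $\Gamma$ covers a fraction $\gamma=\ell g/\pi$ of the circle, and $\nu=\gamma/(1-\gamma)$.

\emph{Upper bound on $p$.} By \eqref{cs}, the polynomial \eqref{q} satisfies $|q|\le1+p^{-1/2}$ on the unit circle. Jensen's formula bounds $\ln|q(0)|=0$ by the mean of $\ln|q|$ over the circle, so
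\begin{equation*}
0\le\gamma\ln\varepsilon+(1-\gamma)\ln(1+p^{-1/2}).
\end{equation*}
For $\varepsilon<1$ this gives $p\le(\varepsilon^{-\nu}-1)^{-2}$, whatever $N$.

\emph{Construction.} Fix $\eta>0$. The step function equal to $-1$ on $\Gamma$ and to $\nu+\eta$ elsewhere on the circle has mean $(1-\gamma)\eta>0$. Choose a continuous function below it that still has positive mean, and subtract that mean. The result has mean zero, is less than $-1$ on $\Gamma$, and is less than $\nu+\eta$ everywhere. A Fej\'er mean of high enough order has the same three properties. It equals $\operatorname{Re}h$ on the circle for a polynomial $h$ with $h(0)=0$.

By continuity, $\operatorname{Re}h\le\nu+\eta$ on some circle of radius $\varrho>1$. For $\lambda>0$ write $e^{\lambda h(z)}=\sum_rb_rz^r$. Then $b_0=1$, and Cauchy's estimate gives $|b_r|\le e^{\lambda(\nu+\eta)}\varrho^{-r}$. Put
\begin{equation*}
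K=\Big\lceil\frac{\lambda(1+\nu+\eta)}{\ln\varrho}\Big\rceil,\qquad q(z)=(1-z)\sum_{r<K}b_rz^r,
\end{equation*}
and let $B=\varrho/(\varrho-1)$. We have $\sum_{r\ge K}|b_r|\le Be^{-\lambda}$, and $|e^{\lambda h}|\le e^{-\lambda}$ on $\Gamma$. Hence $|q|\le2(1+B)e^{-\lambda}$ on $\Gamma$. The moduli of the coefficients of $q$ add up to at most $2Be^{\lambda(\nu+\eta)}$.

Use $f_0=q$ and $f_1=1-q$ in \eqref{gen}. By \eqref{polybound} the error is at most $4(1+B)e^{-\lambda}$, and
\begin{equation*}
p=W^{-2}\ge(4B)^{-2}e^{-2\lambda(\nu+\eta)}.
\end{equation*}
Choosing $\lambda$ so that $4(1+B)e^{-\lambda}=\varepsilon$ gives $p\ge C'\varepsilon^{2(\nu+\eta)}$, with $C'>0$ independent of $\varepsilon$. Since $\eta$ is arbitrary, the two bounds have the same exponent. \hfill$\square$

\end{document}
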